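\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark}{Remark}

\newcommand\cE{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\coP{\overline{P_3}}

\title{A short proof of the structure theorem\\ for typical $T$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Yuditsky proved that if $T$ is a tree with $\alpha(T)>2$, then almost every
graph with no induced copy of $T$ has a partition into $\alpha(T)-1$ $P_4$-free parts
which certifies that there is no such copy. We give a shorter proof. Starting from the
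rough structure theorem for hereditary properties, it replaces most of the counting by
an induction which deletes one vertex, and it needs no description of the certifying
partitions of individual trees.
\end{abstract}

\section{Overview}

A graph is \emph{$T$-free} if none of its induced subgraphs is isomorphic to $T$. Reed
and Yuditsky \cite{RY25} showed that when $T$ is a tree, almost every\footnote{That is,
all but a proportion $o(1)$ of those with vertex set $[n]=\{1,\dots,n\}$.} $T$-free
graph has a vertex partition which explains why it is $T$-free. This paper gives a
simpler proof of their theorem. Throughout, $T$ is a tree with $h$ vertices and
stability number $\alpha(T)>2$. We write $w=\alpha(T)-1$, and $f(n)$ for the number of
$T$-free graphs on $[n]$.

The simplest explanation is a partition into $w$ cliques, since $w$ cliques cannot cover
$T$. Taking one balanced partition and all choices of the edges between its parts gives
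\begin{equation}\label{lower}
f(n)\ge 2^{(1-\frac1w)\frac{n^2}{2}-O(1)}.
\end{equation}
If $T$ has no perfect matching, this is nearly the whole story. If it has one, then
$h=2w+2$, while $w$ cliques cover only $2w$ vertices of $T$. There is now room to
replace one clique by the complement of a star forest, or instead to add a vertex with
an arbitrary neighbourhood. The main difficulty is to show that a typical graph does not
have even one vertex or non-edge out of place.

\begin{definition}
A partition $X_1,\dots,X_w$ of $V(G)$ is \emph{witnessing} if $V(T)$ has no partition
$Y_1,\dots,Y_w$ such that $G[X_j]$ has an induced copy of $T[Y_j]$ for every $j$. It is
\emph{$T$-freeness certifying} if, in addition, all parts have at least $4^h$ vertices
and
\begin{itemize}
\item[(i)] no part has a larger stable set than $X_1$,
\item[(ii)] $X_1$ includes a clique or stable set of size $h$, and every other part
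includes a clique of size $h$,
\item[(iii)] every part induces a $P_4$-free graph.
\end{itemize}
\end{definition}

\begin{theorem}[Reed and Yuditsky \cite{RY25}]\label{main}
If $T$ is a tree with $\alpha(T)>2$, then almost every $T$-free graph has a
$T$-freeness certifying partition.
\end{theorem}

We prove slightly more. A \emph{co-matching} is a graph in which each vertex has at most
one non-neighbour, so cliques are included. A graph on $[n]$ is \emph{good} if it has a
witnessing partition whose parts are $P_4$-free, have sizes within $n/\log n$ of $n/w$,
and include a co-matching. We show that almost every $T$-free graph is good.

\begin{remark}
For large $n$ such a partition is certifying, once a part with the largest stable set is
put first. Indeed, $T$ is bipartite, so at most one part has a stable set of size $h$,
and (ii) follows from Ramsey's theorem.
\end{remark}

Theorems of this kind go back to Erd\H os, Kleitman and Rothschild \cite{EKR76}, and are
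known for all cycles (see \cite{PS91,BB11,KKOT18,R25}). The analogue for arbitrary
excluded graphs is false \cite{NYII}. Norin and Yuditsky \cite{NYI} obtain exact
partitions for so-called apex-free families, but the $T$-free graphs are not apex-free
when $T$ has a perfect matching.

The proof in \cite{RY25} quotes a theorem of Balogh and Butterfield \cite{BB11} for
trees without a perfect matching. It sorts the other trees into five classes, finds and
counts the certifying partitions for each class, and then refines a structure theorem of
Reed \cite{R25} through a long series of counting arguments. We use none of these
results. Apart from standard tools, our only input is the rough structure theorem of
Alon, Balogh, Bollob\'as and Morris \cite{ABBM11}. This holds for every hereditary
property, allows $n^{1-\epsilon}$ exceptional vertices, and does not assert that its
partition is witnessing. We do not reprove the sharper estimates for $f(n)$ which
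\cite{RY25} gives for the individual classes.

Our argument runs as follows. Suppose that $f(n)/f(n-1)$ is as large as \eqref{lower}
suggests. Then in almost every $T$-free graph no neighbourhood has a short description.
So a vertex whose neighbourhood in its own part is easy to describe must look random to
the other parts, and we can embed $T$ without further counting. Two short counting
lemmas and a division into two cases then deal with trees that have a perfect matching.
Finally, the conclusion for $n$ vertices implies the growth assumption for $n+1$
vertices, so the assumption can be removed.

Several ingredients are borrowed. Induction by deleting vertices with few possible
neighbourhoods is the method of Kleitman and Rothschild \cite{KR75}. The growth
assumption, under the name smoothness, and the use of Kolmogorov complexity to exploit
it are from \cite{NYI}. Lemma \ref{twins} is a version of the argument on clones in
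\cite{ABBM11}. The decompositions of six-vertex trees, the shape of the parts, the
star-forest construction, and the idea of playing the non-edges of one part against
those of another are from \cite{RY25}.

Section \ref{secT} contains the facts about $T$ and the two counting lemmas. In Section
\ref{secA} we find a partition with at most $\sqrt{\log n}$ exceptional vertices, and in
Section \ref{secP} we finish the proof.

Logarithms are to base $2$ and $n$ is large. The word \emph{contains} always refers to
induced subgraphs, and we often identify a part with the graph it induces. We write
$S_r$ for the edgeless graph on $r$ vertices and $+$ for disjoint union. Sets in a
partition of $V(T)$ may be empty. A vertex \emph{separates} a pair if it is adjacent to
exactly one member of the pair.

\section{Decompositions of $T$ and the Number of $T$-free Graphs}\label{secT}

\subsection{Decompositions of Trees}

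For $r\le w$, we say that $T$ \emph{decomposes into} $(J_1,\dots,J_r)$ if $V(T)$ can be
partitioned into $w-r$ cliques and $r$ sets inducing graphs contained in
$J_1,\dots,J_r$ respectively. Fix a maximum matching $M$ of $T$. By K\H onig's theorem,
its edges and the unmatched vertices partition $V(T)$ into $w+1$ cliques.

\begin{claim}\label{all}
For $0\le s\le w+1$, $V(T)$ can be partitioned into $s$ stable sets and $w+1-s$ cliques.
\end{claim}

\begin{proof}
We have just seen the case $s=0$, and $s\ge2$ holds because $T$ is bipartite. For $s=1$,
use an unmatched vertex as the stable set if there is one. Otherwise two edges of $M$
induce a $P_4$, which we repartition into its middle edge and its two ends.
\end{proof}

\subsubsection{Trees with No Perfect Matching}

\begin{claim}\label{nopm}
Suppose $T$ has no perfect matching. Then $T$ decomposes into each of $(P_3)$, $(\coP)$
and $(S_h,S_2)$. Moreover, deleting a suitable vertex leaves a union of $w$ cliques, and
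deleting a suitable vertex leaves a union of a stable set and $w-1$ cliques.
\end{claim}

\begin{proof}
Let $u$ be unmatched. Then $T-u$ is a union of $w$ cliques. For $(P_3)$, combine $u$
with the edge of $M$ covering one of its neighbours. For $(\coP)$, combine $u$ with a
second unmatched vertex, or with an edge of $M$ in which it has no neighbour. If neither
exists, then $T$ is a star with centre $u$ whose $w\ge2$ edges have each been subdivided
once. In that case, match $u$ to a neighbour and use the leaf which becomes unmatched.

Finally $h\le 2w+1$, so the smaller colour class of $T$ has at most $w$ vertices. The
two remaining assertions follow by using the larger class as the stable set.
\end{proof}

\subsubsection{Trees with a Perfect Matching}

Here $h=2w+2$. We fix a subtree $T_6$ induced by three edges of $M$. If some edge of $M$
contains no leaf, we take it together with an edge of $M$ next to each of its ends. Then
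$T_6=P_6$, with vertices $1,\dots,6$ in order. Otherwise $T$ is obtained from a tree
$T'$ by attaching a leaf $v'$ to each vertex $v$. We then let $T_6$ consist of a path
$xyz$ of $T'$ and the leaves $x',y',z'$, and call this tree $M_6$. Put $J=P_3+S_1$ if
$T_6=P_6$, and $J=K_2+S_2$ if $T_6=M_6$.

\begin{claim}\label{pm}
Suppose $T$ has a perfect matching.
\begin{itemize}
\item[(a)] $T$ decomposes into each of $(P_4)$, $(2K_2)$ and $(J)$.
\item[(b)] $T$ decomposes into each of $(S_3,S_3)$, $(S_3,\coP)$ and $(P_3,\coP)$. It
decomposes into $(P_3,P_3)$ if $T_6=P_6$, and into $(P_3,S_3)$ if $T_6=M_6$.
\item[(c)] If $w\ge3$, then $T$ decomposes into $(S_h,S_2,S_2)$.
\item[(d)] If $T_6=M_6$ and $T$ contains two disjoint copies of $P_3$, then $w\ge3$ and
$T$ decomposes into $(P_3,P_3,S_2)$.
\end{itemize}
\end{claim}

\begin{proof}
For (a) and (b), use the $w-2$ edges of $M$ outside $T_6$ as cliques. For (a), also use
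the edge $12$, $34$ or $23$ of $P_6$, or the edge $xx'$, $yy'$ or $xy$ of $M_6$,
respectively. For (b), partition $T_6$ as follows.
\[
\begin{array}{c|cccc}
 & (S_3,S_3) & (S_3,\coP) & (P_3,\coP) & (P_3,P_3)\text{ or }(P_3,S_3)\\ \hline
P_6 & 135,\ 246 & 136,\ 245 & 234,\ 156 & 123,\ 456\\
M_6 & xy'z,\ x'yz' & x'y'z,\ xyz' & x'xy,\ y'zz' & xyz,\ x'y'z'
\end{array}
\]
For (c), break one colour class, which has $w+1$ vertices, into two pairs and $w-3$
singletons. For (d), every $P_3$ of $T$ includes an edge of $T'$. So $T'$ has two
disjoint edges, and hence a path $pqrs$. Use $p'pq$, $s'sr$, $\{q',r'\}$ and the other
$w-3$ edges of $M$.
\end{proof}

\subsection{Describing the Parts}

In the rest of Section \ref{secT}, $T$ has a perfect matching. A graph is \emph{allowed}
if it contains none of $P_4$, $2K_2$ and $J$. In particular, co-matchings are allowed. A
\emph{co-component} of a graph is the vertex set of a component of its complement.

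Seinsche \cite{S74} proved that a $P_4$-free graph with at least two vertices is
disconnected or has a disconnected complement. Since $2K_2$ is also excluded, every
co-component $Q$ of an allowed graph has a vertex with no neighbour in $Q$. We call the
least such vertex the \emph{root} of $Q$.

\begin{definition}
Let $F$ be an allowed graph on a subset of $[n]$, and let $\lambda=n/\log^3n$. A vertex
is \emph{low} if it has fewer than $\lambda$ non-neighbours in $F$. The \emph{cells} of
$F$ are the co-components of the subgraph induced by the low vertices. A \emph{link} is
a pair consisting of the root of a cell and another vertex of that cell. In each cell we
pair off the vertices other than the root in increasing order, leaving at most one over.
Each pair $b,b'$, together with the root $a$, forms a \emph{fork} $(a;b,b')$.
\end{definition}

Thus the links are non-edges forming a star forest, every fork induces $S_3$ or $\coP$,
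and each root lies in fewer than $\lambda$ forks.

\begin{observation}\label{code}
An allowed graph $F$ on a given subset of $[n]$ is determined by a set of pointers
$x\to p(x)$, at most one from each vertex and each carrying one extra bit, such that
\begin{itemize}
\item[(a)] the pointers form a maximal forest in the complement of $F$,
\item[(b)] if $p(x)$ is low then so is $x$,
\item[(c)] at most $2\log^3n$ vertices which are not low receive pointers.
\end{itemize}
\end{observation}

\begin{proof}
Let $Q$ be a co-component of $F$ with root $r$. If $J=P_3+S_1$, then $Q-r$ contains
neither $P_3$ nor $2K_2$, so it consists of a clique and some isolated vertices. Let all
its vertices point to $r$, and use the bits to mark the clique. If $J=K_2+S_2$, then
$Q-r$ contains no $\coP$, so it is complete multipartite. In each of its classes, let
one vertex point to $r$ and let the others point to that vertex.

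Now (a) is clear, and (b) holds because $p(x)$ has at least as many non-neighbours as
$x$. Each vertex counted in (c) represents a co-component or a class with at least
$\lambda$ vertices, and there are at most $n/\lambda$ of each.
\end{proof}

\subsection{Two Counting Lemmas}

The first lemma says that there are many links.

\begin{lemma}\label{links}
Almost every $T$-free graph has the following property. If $(R,X_1,\dots,X_w)$ is a
partition of $[n]$ with $|R|\le\sqrt{\log n}$ and every $X_j$ allowed, then
$X_1,\dots,X_w$ have at least $n/w-2n/\sqrt{\log n}$ links in total.
\end{lemma}

\begin{proof}
Let $\sigma=n\log\log n/\log n$. In the complement of a star forest, any four vertices
span a cycle. Since $h>3+2(w-1)$, a graph partitioned into such a complement and $w-1$
cliques is $T$-free. Take a balanced partition, fix $\lceil n/\log n\rceil$ centres in
one part, and assign every other vertex of that part to a centre. This gives
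\[
f(n)\ge 2^{(1-\frac1w)\frac{n^2}2}\,n^{n/w-O(\sigma)}.
\]

On the other hand, there are at most $n^{\ell+O(\sigma)}$ allowed graphs with $\ell$
links on a given set. Indeed, by Observation \ref{code}(c), there are $n^{O(\sigma)}$
ways to choose the bits, the pointers whose targets are not low, and the set of vertices
with low targets. By (a) and (b), the pointers with low targets form a forest inside the
cells, so there are at most $\ell$ of them.

There are $2^{O(n)}$ partitions, at most $n^{n/\sqrt{\log n}}$ choices for the edges
meeting $R$, and at most $(1-\frac1w)\frac{n^2}2$ pairs between different $X_j$. So the
property fails for at most $n^{-n/\sqrt{\log n}+O(\sigma)}f(n)=o(f(n))$ graphs.
\end{proof}

The second lemma will remove the last few unwanted non-edges.

\begin{lemma}\label{last}
Almost every $T$-free graph $G$ has the following property. Let $X_1,\dots,X_w$ be a
partition of $[n]$ into allowed parts of size at least $n/2w$, such that
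\begin{itemize}
\item[(a)] $T$ does not decompose into $(G[X_1])$,
\item[(b)] $X_1$ has $\phi\ge n/4w$ forks,
\item[(c)] for each non-edge inside one of $X_2,\dots,X_w$, at most $\phi/4$ of these
forks have a root which separates it.
\end{itemize}
Then $X_2,\dots,X_w$ are cliques.
\end{lemma}

\begin{proof}
Let $\pi$ denote a choice of the partition and of an allowed graph on $X_1$ satisfying
(a) and (b). Let $e(\pi)$ be the number of pairs between different parts.

Given $\pi$, there are at most $n^{3t}$ ways to put allowed graphs on $X_2,\dots,X_w$
with $t$ pointers in total. Fix one, and choose the edges between the parts uniformly at
random. The pointers form a forest, so the events that a given root of $X_1$ separates a
given pointer are mutually independent, each with probability $1/2$. Each root lies in
fewer than $\lambda$ forks. So by Hoeffding's inequality, each pointer satisfies (c)
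with probability at most $e^{-\phi/8\lambda}$, independently of the others. Hence the
number of graphs for which $\pi$ violates the lemma is at most
\[
2^{e(\pi)}\sum_{t\ge1}\bigl(n^3e^{-\phi/8\lambda}\bigr)^t=2^{e(\pi)-\Omega(\log^3n)}.
\]

It remains to show that $\sum_\pi2^{e(\pi)}\le 2^{O(\log^2n)}f(n)$. By (a), all
$2^{e(\pi)}$ graphs which extend $\pi$ and have cliques on $X_2,\dots,X_w$ are $T$-free.
In at least half of them, for each $j\ge2$ the first $\lceil2\log n\rceil$ vertices of
$X_j$ have no common neighbour outside $X_j$. Such a graph, together with these
$O(\log n)$ vertices, determines $\pi$. So each $T$-free graph arises in this way from
at most $n^{O(\log n)}$ choices of $\pi$.
\end{proof}

\section{A Partition with Few Exceptional Vertices}\label{secA}

In this section $T$ may or may not have a perfect matching.

\subsection{A First Partition}

A graph is \emph{$U(k)$-free} if it has no disjoint vertex sets $A,B$ with $|B|=k$ such
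that every subset of $B$ is the neighbourhood in $B$ of a vertex of $A$. The
\emph{colouring number} of a hereditary property is the largest $r$ such that, for some
$s$, it includes every graph that can be partitioned into $s$ stable sets and $r-s$
cliques. By Claim \ref{all}, the $T$-free graphs have colouring number $w$.

\begin{theorem}[{\cite[Theorems 1 and 2]{ABBM11}}]\label{abbm}
For every hereditary property with colouring number $w$, there are $k$ and $\epsilon>0$
such that almost every graph on $[n]$ with the property has a partition
$(Z,V_1,\dots,V_w)$ with $|Z|\le n^{1-\epsilon}$ and every $V_j$ $U(k)$-free. Moreover,
for large $n$ there are at most $2^{n^{2-\epsilon}}$ $U(k)$-free graphs on $[n]$.
\end{theorem}

Fix $k$ and $\epsilon$ for the $T$-free graphs, and put $m=\lceil n/\log n\rceil$ and
$q=\max(h,2^k)$.

\begin{lemma}\label{first}
Almost every $T$-free graph has a partition as in Theorem \ref{abbm} such that:
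\begin{itemize}
\item[(I)] $\bigl||V_j|-n/w\bigr|\le n/\log^2n$ for every $j$.
\item[(II)] For each $j$, let $\cA_j$ be any family of $m$ disjoint ordered subsets of
$V_j$ of a common size $r_j\le q$, possibly zero. Prescribe all adjacencies between $w$
ordered sets of sizes $r_1,\dots,r_w$. Then some choice of one member from each $\cA_j$
meets the prescription.
\end{itemize}
\end{lemma}

\begin{proof}
There are $2^{O(n^{2-\epsilon})}$ choices for the partition, the graphs on the $V_j$,
and the edges meeting $Z$. The number of remaining pairs is at most
$(1-\frac1w)\frac{n^2}2-\frac12\sum_j(|V_j|-\frac nw)^2$. So by \eqref{lower}, the
graphs for which (I) fails are negligible.

For (II), choose the edges between the $V_j$ at random. There are $2^{O(n)}$ choices for
the families and the prescription. Greedily, we can find $m^2/w^2$ elements of $[m]^w$,
any two of which agree in at most one coordinate. The corresponding choices of members
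depend on disjoint sets of pairs, and each meets the prescription with probability at
least $2^{-(wq)^2}$. So (II) fails with probability $2^{-\Omega(n^2/\log^2n)}$, and we
again apply \eqref{lower}.
\end{proof}

Two distinct vertices are \emph{$\eta$-twins on $V_j$} if their neighbourhoods in $V_j$
differ in at most $\eta n$ vertices. A family of sets \emph{shatters} $Y$ if every
subset of $Y$ is the intersection of $Y$ with a member of the family. We use the
standard packing lemma \cite{H95}: for all $d$ and $\eta>0$ there is a $C$ such that any
$C$ subsets of $[n]$ which pairwise differ in at least $\eta n$ elements shatter a set
of size $d$.

\begin{lemma}\label{twins}
For every $\eta>0$ there is a $C$ such that, for large $n$, the following holds for
every $T$-free graph with a partition as in Lemma \ref{first}.
\begin{itemize}
\item[(a)] Among any $C$ vertices of $V_j$, two are $\eta$-twins on $V_j$.
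\item[(b)] Among any $C$ vertices, two are $\eta$-twins on some $V_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose the neighbourhoods of vertices of $V_j$ shatter a $2k$-subset of $V_j$, and let
$B$ consist of $k$ of its vertices. Every subset of $B$ is then the neighbourhood in $B$
of at least $2^k>k$ vertices of $V_j$, and so of one outside $B$. This contradicts
$U(k)$-freeness, so (a) follows from the packing lemma.

For (b), let $L$ be a set of large constant size with no $\eta$-twins on any $V_j$. By
Ramsey's theorem we may assume that $L$ is a clique or a stable set. Call an $h$-subset
$D$ of $L$ \emph{$j$-rich} if $V_j-L$ includes $m$ disjoint sets, all cliques or all
stable, in each of which every subset of $D$ is the neighbourhood in $D$ of $h$
vertices.

We claim that for some $C'=C'(T,\eta)$, every $C'$-subset $L'$ of $L$ has a $j$-rich
subset. Delete from $V_j$ at most $\eta n/2$ vertices, including those of $L$. By the
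packing lemma and Ramsey's theorem, the neighbourhoods of the vertices of $L'$ shatter a
clique or stable set $Y$ of size $h2^h$ in what remains. Label the vertices of $Y$ with
subsets of $[h]$, using each label $h$ times. For each $i\in[h]$, take a vertex of $L'$
whose neighbours in $Y$ are exactly the vertices with $i$ in their label, and let $D$ be
the set of these $h$ vertices. Now delete $Y$ and repeat. We obtain $\Omega(n)$ disjoint
sets $Y$, and $m$ of them are of the same kind and have the same $D$. This proves the
claim.

Some $D$ is $j$-rich for all $j$. Otherwise, colour each $h$-subset of $L$ by a $j$ for
which it is not $j$-rich; Ramsey's theorem gives a monochromatic $C'$-set, contrary to
the claim. By Claim \ref{all}, partition $V(T)$ into $Y_0,\dots,Y_w$, where $Y_0$ is of
the same kind as $L$ and $Y_j$ is of the same kind as the $m$ sets in $V_j$. Place $Y_0$
in $D$. Each of the $m$ sets in $V_j$ contains a copy of $T[Y_j]$ with the correct
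adjacencies to $Y_0$. So (II) yields a copy of $T$, a contradiction.
\end{proof}

\subsection{Short Descriptions of Neighbourhoods}

For a vertex $v$ of $G$ and $X\subseteq[n]$, let $K(v,X)$ be the Kolmogorov complexity
of $N(v)\cap X$ given $G-v$. This is the length of a shortest binary program, for a
fixed universal machine, which outputs $N(v)\cap X$ on input $(n,v,G-v)$; see
\cite{LV08}. Write $K(v)=K(v,[n])$. We need only two facts. There are fewer than $2^t$
programs of length less than $t$. And a set which a fixed algorithm recovers from the
input and a bounded number of strings, of total length $t=O(n)$, has complexity at most
$t+O(\log n)$.

\begin{observation}\label{incomp}
In almost every $T$-free graph, $K(v)\ge\log\frac{f(n)}{f(n-1)}-2\log n$ for every $v$.
\end{observation}

\begin{proof}
An exception is determined by $v$, the $T$-free graph $G-v$, and a short program. So
there are at most $n\cdot f(n-1)\cdot\frac{2f(n)}{n^2f(n-1)}=o(f(n))$ exceptions.
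\end{proof}

Most of the remaining work goes into the following conditional form of the theorem.

\begin{lemma}\label{cond}
Let $\mathcal N$ be an infinite set of integers along which
\begin{equation}\label{smooth}
f(n)\ge2^{(1-\frac1w-o(1))n}f(n-1).
\end{equation}
Then the proportion of $T$-free graphs on $[n]$ which are good tends to $1$ along
$\mathcal N$.
\end{lemma}

Suppose this is false. Then for infinitely many $n\in\mathcal N$ there is a $T$-free
graph $G=G_n$ which is not good, but satisfies the conclusions of Lemma \ref{first} and
Observation \ref{incomp}, and also those of Lemmas \ref{links} and \ref{last} if $T$ has
a perfect matching. In particular,
\begin{equation}\label{K}
K(v)\ge(1-\tfrac1w)n-o(n)\quad\text{for every vertex }v.
\end{equation}
Until the end of Section \ref{twoparts} we study this sequence of graphs, and every
vertex or set we choose depends on $n$. We pass to subsequences without comment,
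finitely many times, so that each nonnegative quantity we meet is either $o(n)$ or
$\Omega(n)$. A bound stated for all vertices or pairs of some kind is uniform, that is,
it holds for the worst choice for each $n$.

\begin{definition}
A partition $(R,X_1,\dots,X_w)$ of $[n]$ is \emph{admissible} if $|R|\le\sqrt{\log n}$
and, for every $j$, we have $|X_j\triangle V_j|=O(n/\log^2n)$ and $K(v,X_j)=o(n)$ for
all $v\in X_j$. Its \emph{parts} are $X_1,\dots,X_w$.
\end{definition}

\begin{lemma}\label{adm}
There is an admissible partition. For every vertex $v$, any admissible partition can be
recovered from $G-v$ and $o(n)$ bits.
\end{lemma}

\begin{proof}
From $G-v$, compute the lexicographically first sequence $V_1',\dots,V_w'$ of disjoint
$U(k)$-free sets covering all but at most $m$ of its vertices. One exists, namely the
sets $V_j-v$. By (II), no $V_i'$ has $2^km$ vertices in each of two sets $V_j$. By (I),
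each $V_j$ has $2^km$ vertices in some $V_i'$. So after reordering,
$|V_j\triangle V_j'|=O(m)$ for all $j$. A subset of $[n]$ of size $o(n)$ can be
specified with $o(n)$ bits. This proves the second statement, for every partition
meeting the two size conditions in the definition.

Now let $\eta=\eta(n)$ tend to $0$ so slowly that Lemma \ref{twins} applies with
$(w+1)C\le\sqrt{\log n}$. Put $v\in V_j$ into $X_j$ if it has an $\eta$-twin on $V_j$.
Put $v\in Z$ into $X_j$ for the first $j$ such that it has an $\eta$-twin on $V_j$, if
there is one. Let $R$ consist of the other vertices. By Lemma \ref{twins}, $R$ has fewer
than $C$ vertices in each of $Z,V_1,\dots,V_w$, so the size conditions hold. For
$v\in X_j$, we describe $N(v)\cap X_j$ by giving the partition, a twin, and the $o(n)$
vertices of $X_j$ on which $v$ and its twin differ.
\end{proof}

\subsection{Embedding $T$}

Fix an admissible partition. We first show that the vertices outside $R$ behave randomly
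towards the parts other than their own.

\begin{lemma}\label{random}
Let $D$ be a set of at most $h$ vertices, disjoint from $R\cup X_j$. Let $\cE$ be a set
of bipartite graphs between $D$ and $X_j$, which a fixed algorithm lists given $G-D$,
the partition, and $O(\log n)$ bits. If a uniformly random bipartite graph lies in $\cE$
with probability $2^{-\Omega(n)}$, then the bipartite graph of $G$ between $D$ and $X_j$
is not in $\cE$.
\end{lemma}

\begin{proof}
Suppose it is in $\cE$. Reveal the neighbourhoods in $X_j$ of the vertices of $D$ one at
a time. The conditional probability of $\cE$ rises from $2^{-\Omega(n)}$ to $1$. So at
some vertex $v$ it is multiplied by at least $2^t$, for an integer $t=\Omega(n)$. By
Markov's inequality, at most $2^{|X_j|-t}$ choices of $N(v)\cap X_j$ have this effect,
and we can list them given $G-v$ and $o(n)$ bits. Thus $K(v,X_j)\le|X_j|-t+o(n)$. Also
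$v\in X_i$ for some $i\ne j$, and $K(v,X_i)=o(n)$. Spending one bit on each remaining
vertex gives $K(v)\le n-|X_i|-t+o(n)$, contrary to \eqref{K}.
\end{proof}

\begin{lemma}\label{embed}
Let $Y_0,\dots,Y_w$ be a partition of $V(T)$, and fix a copy of $T[Y_0]$ in $G$ with
vertex set $D$. Suppose that each $X_j$ with $Y_j\neq\emptyset$ contains $\Omega(n)$
disjoint copies of $T[Y_j]$ which have the correct adjacencies to $D\cap(X_j\cup R)$.
Then $G$ contains $T$.
\end{lemma}

\begin{proof}
Let $D_j=D-(X_j\cup R)$. Choose greedily, in lexicographic order, a maximal family of
disjoint ordered copies of $T[Y_j]$ in $X_j-D$ with the correct adjacencies to $D-D_j$.
It has $\Omega(n)$ members, and is computed without looking at the edges meeting $D_j$.
If the edges between $D_j$ and $X_j$ were random, each member would independently have
the correct adjacencies to $D_j$ with probability at least $2^{-h^2}$. So by Hoeffding's
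inequality and Lemma \ref{random}, $\Omega(n)$ members have the correct adjacencies to
all of $D$. At least $m$ of these lie in $V_j$, and (II) completes the copy of $T$.
\end{proof}

A graph is \emph{abundant} in a part if the part contains $\Omega(n)$ disjoint copies of
it. The graph with no vertices counts as abundant. Taking $D$ inside one part gives:

\begin{corollary}\label{one}
There is no partition $Y_1,\dots,Y_w$ of $V(T)$ such that $X_i$ contains $T[Y_i]$ for
one index $i$, and $T[Y_j]$ is abundant in $X_j$ for all $j\ne i$.
\end{corollary}

\begin{observation}\label{edges}
$S_h$ is abundant in at most one part. In a part where it is not abundant, every set of
$\Omega(n)$ vertices contains $\Omega(n)$ disjoint edges.
\end{observation}

\begin{proof}
The first statement follows from Corollary \ref{one}, as $T$ is bipartite. For the
second, the vertices missed by a maximal matching in the set are stable.
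\end{proof}

\section{The Proof of Theorem \ref{main}}\label{secP}

Call $v\in R$ \emph{wild} if $K(v,X_j)=\Omega(n)$ for every $j$. A wild vertex has
$\Omega(n)$ neighbours and $\Omega(n)$ non-neighbours in every part, since otherwise its
neighbourhood in some part could be described with $o(n)$ bits. We shall prove two
statements about every admissible partition.
\begin{itemize}
\item[(A)] There is no wild vertex.
\item[(B)] If $R=\emptyset$, then the partition is witnessing, its parts are $P_4$-free,
and one of them is a co-matching.
\end{itemize}
These imply Lemma \ref{cond}. Indeed, take the partition from Lemma \ref{adm}. By (A),
we can move each $v\in R$ to a part $X_j$ with $K(v,X_j)=o(n)$. The new partition is
admissible and has $R=\emptyset$. So $G$ is good by (B) and (I), a contradiction.

\subsection{Using an Unmatched Vertex}

Suppose $T$ has no perfect matching. We combine Claim \ref{nopm} with Corollary
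\ref{one} and Observation \ref{edges}. If edges are abundant in all parts other than
$X_i$, then $X_i$ contains neither $P_3$ nor $\coP$, so it is a clique or a stable set.
If $S_h$ is abundant in $X_i$, then the decomposition into $(S_h,S_2)$ shows that no
other part has a non-edge. Hence all the parts are cliques, except that one may be a
stable set.

Every graph on at most $h$ vertices contained in such a part is abundant in it, so
Corollary \ref{one} gives (B). A wild vertex $v$ could play the role of the deleted
vertex in Claim \ref{nopm}, and Lemma \ref{embed} with $D=\{v\}$ would give a copy of
$T$. This proves (A).

\subsection{Finding Many Links}

From here until the end of Section \ref{twoparts}, $T$ has a perfect matching.

Every part is allowed. Indeed, if edges are abundant in all parts other than $X_i$, then
$X_i$ is allowed by Claim \ref{pm}(a) and Corollary \ref{one}. Otherwise $S_h$ is
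abundant in some other part, and edges are abundant in all parts but that one. Then by
Claim \ref{pm}(b), $X_i$ contains neither $S_3$ nor $\coP$, so it is a co-matching.

Let $\ell_j$ be the number of links of $X_j$. Lemma \ref{links} now gives
\begin{equation}\label{many}
\ell_1+\dots+\ell_w\ge n/w-o(n).
\end{equation}
The next lemma lets us describe the neighbourhood of a wild vertex economically.

\begin{lemma}\label{nosep}
Suppose $S_h$ is not abundant in any part other than $X_i$. If $v\notin X_i$ has
$\Omega(n)$ non-neighbours in every part, then $v$ separates no link of $X_i$.
\end{lemma}

\begin{proof}
Suppose $\{c,d\}$ is a link with $v$ adjacent to $c$ but not to $d$. As $c$ and $d$ are
low, they have a common neighbour $y\in X_i$ which is not adjacent to $v$. So $vcyd$ is
an induced path.

In $T$, the edge of $M$ at a leaf and an edge of $M$ next to it induce a $P_4$ starting
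at that leaf. Map this $P_4$ to $vcyd$, with $v$ as the leaf. The other $w-1$ edges of
$M$ contain no neighbour of the leaf. By Observation \ref{edges}, each part other than
$X_i$ has $\Omega(n)$ disjoint edges among the non-neighbours of $v$. So Lemma
\ref{embed} gives a copy of $T$.
\end{proof}

\subsection{Using One Part with Many Forks}

Suppose that some part, say $X_1$, has $\Omega(n)$ forks. It then has $\Omega(n)$ low
vertices, so edges are abundant in it.

We first note that $S_3$ is not abundant in any $X_j$ with $j\ge2$. Otherwise, by
Observation \ref{edges}, we can choose such a $j$ so that edges are abundant in all the
other parts. A fork of $X_1$ induces $S_3$ or $\coP$, so this contradicts Claim
\ref{pm}(b) and Corollary \ref{one}. It follows that edges are abundant in every part,
and that Lemma \ref{nosep} applies with $i=1$.

\begin{claim}\label{key}
Let $j\ge2$, and let $c,d\in X_j$ be non-adjacent vertices with $\Omega(n)$ common
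neighbours in $X_j$. Then only $o(n)$ forks of $X_1$ have a root which separates
$\{c,d\}$.
\end{claim}

\begin{proof}
Otherwise, by symmetry, there are $t=\Omega(n)$ forks $(a;b,b')$ with $a$ adjacent to
$c$ but not to $d$, and in which the pairs $bb'$ are all edges or all non-edges. Among
them we can find one with any prescribed adjacencies between $\{b,b'\}$ and $\{c,d\}$.
To see this, choose the edges between $\{c,d\}$ and $X_1$ at random, exposing those at
the roots first. The probability that there are at least $t$ such forks and none meets
the prescription is at most $(15/16)^t$, so Lemma \ref{random} applies.

We now embed $T_6$. Below, $y$ stands for a common neighbour of $c,d$ in $X_j$, and $x$
for a common neighbour of the low vertices $a,b$ in $X_1$. There are $\Omega(n)$
candidates for each.
\begin{itemize}
\item If $T_6=P_6$, choose the fork with $b$ adjacent to neither $c$ nor $d$. Let
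$D=\{a,b,c,d\}$, and aim for the path $b\,x\,a\,c\,y\,d$.
\item If $T_6=M_6$ and $bb'$ is an edge, choose the fork with no edge between $\{b,b'\}$
and $\{c,d\}$. Let $D=\{a,b,b',c,d\}$, and aim for the path $c\,y\,b$ with respective
leaves $a,d,b'$.
\item If $T_6=M_6$ and $bb'$ is a non-edge, choose the fork with $b'd$ the only edge
between $\{b,b'\}$ and $\{c,d\}$. Let $D=\{a,b,b',c,d\}$, and aim for the path $c\,y\,d$
with respective leaves $a,b,b'$.
\end{itemize}
In each case, assign the $w-2$ edges of $M$ outside $T_6$ to the parts other than $X_1$
and $X_j$. Lemma \ref{embed} gives a copy of $T$.
\end{proof}

\begin{claim}\label{small}
For $j\ge2$ we have $\ell_j=o(n)$.
\end{claim}

\begin{proof}
Suppose $\ell_j=\Omega(n)$. The links of $X_j$ form a forest, so a vertex with a random
neighbourhood separates each of them independently with probability $1/2$. By
Hoeffding's inequality and Lemma \ref{random}, every root in $X_1$ separates at least a
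third of them. By averaging, some link is separated by the roots of at least a third of
the forks of $X_1$. Its ends are low, so this contradicts Claim \ref{key}.
\end{proof}

By \eqref{many} we now have $\ell_1=|X_1|-o(n)$. So only $o(n)$ vertices of $X_1$ are
roots of cells or are not low, and $X_1$ has $n/2w-o(n)$ forks.

Let $v\notin X_1$ have $\Omega(n)$ non-neighbours in every part. By Lemma \ref{nosep},
its adjacencies to these $o(n)$ vertices determine $N(v)\cap X_1$. Hence
$K(v,X_1)=o(n)$. In particular $v$ is not wild, which proves (A).

It also follows that for $j\ge2$, every $v\in X_j$ has only $o(n)$ non-neighbours in
$X_j$. Otherwise, by Lemma \ref{random}, it has $\Omega(n)$ non-neighbours in every
part. Then $K(v,X_1)$ and $K(v,X_j)$ are both $o(n)$, so $K(v)\le(1-\frac2w)n+o(n)$,
contrary to \eqref{K}.

Now let $R=\emptyset$. By the last paragraph, Claim \ref{key} applies to every non-edge
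inside one of $X_2,\dots,X_w$. By Corollary \ref{one}, $T$ does not decompose into
$(G[X_1])$. So all the hypotheses of Lemma \ref{last} hold, and $X_2,\dots,X_w$ are
cliques. Since $T$ does not decompose into $(G[X_1])$, the partition is witnessing. This
proves (B).

\subsection{Using Two Parts with Many Non-edges}\label{twoparts}

It remains to treat the case where every part has $o(n)$ forks. A cell with at least
three vertices has at most three times as many links as forks. So all but $o(n)$ links
are two-vertex cells, and $\ell_j\le n/2w+o(n)$ for all $j$. By \eqref{many}, two parts,
say $X_1$ and $X_2$, each have $\Omega(n)$ two-vertex cells. As their vertices are low,
$P_3$ is abundant in both $X_1$ and $X_2$.

We apply Corollary \ref{one} three times. By Claim \ref{pm}(c), $S_h$ is not abundant in
any other part, so edges are abundant in every part. Hence $T$ does not decompose into
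$(P_3,P_3)$, and so $T_6=M_6$. Then by Claim \ref{pm}(b), no part contains $\coP$ or
$S_3$. Thus every part is a co-matching, and its links are exactly its non-edges.

To prove (A), suppose $v$ is wild. By Lemma \ref{nosep}, $v$ is adjacent to both ends or
to neither end of each link. In the second case we say that $v$ \emph{misses} the link.

Suppose $v$ misses $\Omega(n)$ links in each of two parts $X_i$ and $X_j$. Let $v$ play
the role of the leaf $y'$ of $M_6$, and let a missed link of $X_i$ play the roles of
$x'$ and $z'$. The missed links of $X_j$ and the neighbours of $v$ in $X_j$ provide
$\Omega(n)$ disjoint candidates for the path $xyz$. Every other part has $\Omega(n)$
disjoint edges among the non-neighbours of $v$. So Lemma \ref{embed} gives a copy of
$T$, a contradiction.

Hence there is an $i$ such that $v$ misses only $o(n)$ links outside $X_i$. We can
describe $N(v)$ by giving the partition, these $o(n)$ links, one bit for each link of
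$X_i$, and one bit for each vertex in no link. By \eqref{many},
\[
K(v)\le n-2\sum_j\ell_j+\ell_i+o(n)\le\Bigl(1-\frac2w+\frac1{2w}\Bigr)n+o(n).
\]
This contradicts \eqref{K}, and proves (A).

To prove (B), suppose $V(T)$ has a partition $Y_1,\dots,Y_w$ such that each $X_j$
contains $T[Y_j]$. Every forest contained in a co-matching is contained in $P_3$. Since
$h=2w+2$, at least two of the $Y_j$ induce $P_3$. As $T$ does not decompose into
$(P_3,P_3)$, at least three of the $Y_j$ are not cliques. So some part other than $X_1$
and $X_2$ has a non-edge. But $T$ decomposes into $(P_3,P_3,S_2)$ by Claim \ref{pm}(d),
and this contradicts Corollary \ref{one}. This proves (B), and completes the proof of
Lemma \ref{cond}.

\subsection{Removing the Assumption on the Growth Rate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho(n)$ be the proportion of $T$-free graphs on $[n]$ which are good, and let
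$\mathcal N=\{n:\rho(n-1)\ge1/2\}$. By \eqref{lower}, there is no $\delta>0$ such that
$f(n)<2^{(1-\frac1w-\delta)n}f(n-1)$ for all large $n$. So \eqref{smooth} holds along
some infinite set, and Lemma \ref{cond} shows that $\mathcal N$ is infinite.

Take a good graph on $[n-1]$, with a partition as in the definition, and let $X_j$ be a
part which is a co-matching. Add the vertex $n$ to $X_j$, joining it to all of $X_j$ and
to an arbitrary set of vertices in the other parts. The enlarged part is a co-matching
with the same non-edges. Every forest it contains is contained in $P_3$, and so was
already contained in $X_j$. The partition therefore remains witnessing, and the new
graph is $T$-free. This shows that
\[
f(n)\ge2^{(1-\frac1w-o(1))n}\rho(n-1)f(n-1).
\]
So \eqref{smooth} holds along $\mathcal N$, and by Lemma \ref{cond}, $\rho(n)\to1$ along
$\mathcal N$. In particular, $n+1\in\mathcal N$ for every large $n\in\mathcal N$. Hence
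$\mathcal N$ includes all large integers, and $\rho(n)\to1$. Thus almost every $T$-free
graph is good, and so has a $T$-freeness certifying partition.
\end{proof}

\end{document}
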